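\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Rational double points descending to regular schemes]
{Rational double points descending to regular schemes:
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

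\begin{abstract}
We show that the two main theorems in Schr\"oer's 2006 preprint on
singularities of generic fibers are false as stated. The cotangent sheaf
need not have an invertible summand in codimension two, and the list of
rational double points in characteristic two omits $E_7^1$, $E_7^2$ and
infinitely many $D_n^r$. We give a short proof of the corrected
classification in all characteristics, based on ideals extended from the
regular scheme.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines, by elementary commutative algebra, the rational
double points that lie on geometric generic fibers of morphisms between
smooth schemes. Our aim was to simplify the proofs of the two main theorems
of Schr\"oer \cite{Schroeer}. Neither can be proved as stated, because both
are false. We give counterexamples, and then prove the corrected
classification by a simpler method.

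The background is the failure of generic smoothness in characteristic $p>0$.
A morphism between smooth varieties has a regular generic fiber, but this
fiber may become singular over the algebraic closure of the function field.
The quasielliptic fibrations of Bombieri and Mumford \cite{BM} are the
classical instance. Hirokado \cite{Hirokado} found the rational double points
that arise in this way for odd $p$, using deformation theory. Schr\"oer
recast the problem in terms of field extensions, and treated $p=2$ as well.

We adopt his setting. Let $F$ be an algebraically closed field of
characteristic $p>0$. We assume that $F$ is not algebraic over $\FF_p$, since
otherwise all its subfields are perfect and no singularities arise. An
$F$-scheme $X$ of finite type \emph{descends to a regular scheme} if
$X\simeq Y\otimes_EF$ for a subfield $E\subset F$ and a regular $E$-scheme
$Y$. A singularity \emph{descends} if it is formally isomorphic to a closed
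point on such an $X$.

The first main theorem of \cite{Schroeer}, Theorem 5.3 there, asserts that
$\Omega^1_{X/F}$ then has an invertible direct summand at each point of
codimension two. Our first result refutes this.

\begin{theoremA}
For every $p>0$ there is a normal surface $X$ over $F$ that descends to a
regular scheme, and a closed point at which the stalk of $\Omega^1_{X/F}$ has
no invertible direct summand.
\end{theoremA}

The second main theorem of \cite{Schroeer} is the list of rational double
points that descend for $p=2$, and its proof depends on the first. In
Artin's notation \cite{Artin}, the correct statement is as follows.

\begin{theoremB}
A rational double point over $F$ descends if and only if it is one of the
following:
\begin{enumerate}
\item $A_{p^e-1}$ with $e\geq1$;
\item $E_8^0$ for $p=5$, and $E_6^0$, $E_8^0$ for $p=3$;
\item $D_n^0$ with $n\geq4$, $E_7^0$ and $E_8^0$, for $p=2$;
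\item $E_7^1$, $E_7^2$, and $D_{2m}^r$ with $r\in\{1,2,4,8,\ldots\}$ and
$m/r$ an odd integer $\geq3$, for $p=2$.
\end{enumerate}
The cotangent sheaf has an invertible summand at the singularity in cases
{\rm (i)--(iii)}, and has none in case {\rm (iv)}.
\end{theoremB}

Cases (i)--(iii) form the list in \cite{Schroeer}, Theorems 6.1, 6.3 and 6.4.
That list is thus correct for odd $p$, and it becomes correct for $p=2$ if
the invertible summand is added as a hypothesis. The introduction of
\cite{Schroeer} also names $E_6^0$ for $p=2$. This appears to be a slip, as
Theorem 6.4 there rightly excludes it. Case (iv) seems to be new. Its
simplest member is the surface $z^2+y^3z+x^3+tx=0$ over $\FF_2(t)$, which is
regular and acquires an $E_7^2$-singularity. All references to
\cite{Schroeer} are to the version dated 1 August 2006; we have not examined
the journal version.

The proof rests on one observation. The maximal ideal of a regular local ring
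on $Y$ generates an ideal $I$ on $X$ with two generators, whose colength is a
power of $p$. If the partial derivatives of the equation are minimal
generators of the jacobian ideal, every relation among them has coefficients
in $I$. A single relation usually determines $I$, and one reads off its
colength. This replaces the purity theorem, the local fundamental groups, the
Frobenius criterion for finite projective dimension and the computer
calculations used in \cite{Schroeer}. Beyond standard commutative algebra, we
need only Artin's equations and Lipman's class groups \cite{Lipman}.

Several ingredients are Schr\"oer's: the idea of exploiting sheaves that come
from $Y$, the divisibility of lengths by $p$, the restriction on class
groups, the translation of summands into relations among partial derivatives,
and the examples for (i)--(iii). We prove all that we use. Schr\"oer and
Tziolas \cite{ST} have classified the rational double points whose cotangent
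sheaf has an invertible summand. This overlaps with the last sentence of
Theorem B, but we do not rely on it.

The paper is organized as follows. Section \ref{extended} introduces the
ideal $I$, and Section \ref{class} deals with class groups. In Section
\ref{relations} we study relations among partial derivatives and prove
Theorem A. Section \ref{rdp} contains the proof of Theorem B.

\section{Extended ideals}
\label{extended}

Let $A=F[[x,y,z]]/(f)$ be a normal surface singularity, with
$f\in(x,y,z)^2$. Write $\m$ for its maximal ideal and $J=(f_x,f_y,f_z)A$ for
its jacobian ideal, which is $\m$-primary.

Suppose that $A$ descends, so that $A=\widehat{\O}_{X,\xi}$ with
$X=Y\otimes_EF$ and $Y$ regular. The $E$-scheme $Y$ is of finite type, by
faithfully flat descent. Adjoin to $E$ a transcendence basis of $F$ over $E$,
and pass to the separable closure in $F$. Separable extensions preserve
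regularity (\cite{EGA}, Proposition 6.7.4), so we may assume that
$E\subset F$ is purely inseparable.

Let $(R,\n)$ be the local ring of $Y$ at the image of $\xi$, and
$L=R/\n\subset F$ its residue field. Then $R$ is regular of dimension two,
$\O_{X,\xi}=R\otimes_EF$, and $R\to A$ is flat. Put
$$
I=\n A\qquad\text{and}\qquad q=[L:E].
$$
The ideal $I$ has two generators, and $A/I=L\otimes_EF$ has length $q$. This
number is a power of $p$, and $q>1$ because $\m$ needs three generators.
Two elements of $I$ that are independent in $\m/\m^2$ form a basis of
$I/\m I$. Hence:
\begin{equation}
\label{two}
\text{if $a,b\in I$ are linearly independent in $\m/\m^2$, then $I=(a,b)$.}
\end{equation}

Call an ideal of $A$ \emph{extended} if it is generated by elements of $R$.
Sums and products of extended ideals are extended.

\begin{lemma}
\label{free}
Let $\idb\subset\ida$ be extended ideals, and $N=\ida/\idb$.
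\begin{enumerate}
\item The module $N/IN$ is free over $A/I$.
\item If $N\neq0$, then the annihilator of $N$ is contained in $I$.
\item If $N$ has finite length, then $q$ divides this length.
\end{enumerate}
\end{lemma}

\proof
By flatness, $N=N_0\otimes_RA$ for a finitely generated $R$-module $N_0$. So
$N/IN=(N_0/\n N_0)\otimes_LA/I$, which is free because $L$ is a field. If
$N\neq 0$, this free module is nonzero by Nakayama's Lemma, and (ii) follows.
For (iii), apply (i) to each $I^jN=(I^j\ida+\idb)/\idb$.
\qed

\medskip
Besides $I$, we need two extended ideals. For a power $Q$ of $p$, let
$\m^{[Q]}=(x^Q,y^Q,z^Q)$ be the Frobenius power of $\m$.

\begin{lemma}
\label{supply}
The ideal $J$ is extended, and so is $\m^{[Q]}$ whenever $Q\geq q$.
\end{lemma}

\proof
We have $\Omega^1_{R/E}\otimes_RA=A^3/A(f_x,f_y,f_z)$, and $J$ is the second
Fitting ideal of this module. Fitting ideals commute with base change, so $J$
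is extended.

The ideal $\m$ is generated by the elements $\rho\otimes1-1\otimes\bar\rho$,
where $\rho\in R$ has residue class $\bar\rho\in L$. Their $Q$-th powers
generate $\m^{[Q]}$, and lie in $R$ because $L^q\subset E$.
\qed

\medskip
In particular, $q$ divides the Tjurina number $\tau=\dim_FA/J$; compare
\cite{Schroeer}, Proposition 3.6.

To construct examples, we use the following recipe. Fix $t\in F$
transcendental over $\FF_p$, and put $E=\FF_p(t)$. Let $v$ be one of the
variables $x,y,z$, and $s=v^{p^e}-t$ with $e\geq1$. Then $s$ and the other
two variables generate a maximal ideal $\M\subset E[x,y,z]$. If
\begin{equation}
\label{recipe}
G\in\M\smallsetminus\M^2,
\end{equation}
then the surface $G=0$ is regular at $\M$, hence in a neighborhood of $\M$.
Over $F$ there is a unique point above $\M$, where $v=t^{1/p^e}$ and the other
variables vanish. The singularity of $G=0$ at this point therefore descends.

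\section{Local class groups}
\label{class}

We keep the notation of the preceding section and assume that $A$ descends.
The next result is essentially \cite{Schroeer}, Corollary 2.5, where it is
deduced from the purity theorem. We use instead a well-known inseparability
argument; compare the $p$-factoriality in \cite{WZ}.

\begin{proposition}
\label{ptorsion}
Every element in the divisor class group of the henselization
$B=\O^h_{X,\xi}$ has $p$-power order.
\end{proposition}

\proof
Henselization commutes with finite extensions and filtered direct limits
(\cite{EGA}, \S18.6), so $B=R^h\otimes_EF$. Thus each element of the normal
domain $B$ has a $p^j$-th power in $R^h$, for some $j$, and
$\Spec B\to\Spec R^h$ is a homeomorphism. The ring $R^h$ is regular, hence
factorial.

Let $\idp\subset B$ be a prime of height one, with valuation $\nu$. Then
$\idp\cap R^h=gR^h$ for a prime element $g$, and the divisor of $g$ on $B$ is
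$\nu(g)\idp$. Choose $b\in B$ with $\nu(b)=1$, and $j$ with $b^{p^j}\in R^h$.
Writing $b^{p^j}=g^iu$ with $u\in R^h\smallsetminus gR^h$, we get
$p^j=i\nu(g)$. So $\nu(g)$ is a power of $p$.
\qed

\section{Relations and the cotangent sheaf}
\label{relations}

Let $A$ be as in the first paragraph of Section \ref{extended}, not
necessarily descending. A \emph{relation} is a triple in $A^3$ with
$a_1f_x+a_2f_y+a_3f_z=0$. We call the partial derivatives \emph{irredundant}
if none of them lies in the ideal of $A$ generated by the other two.
Equivalently, all relations have coefficients in $\m$, or
$\dim_FJ/\m J=3$.

Relations are the same as linear forms on the completed cotangent module
$A^3/A(f_x,f_y,f_z)$. An invertible summand exists precisely when some linear
form is surjective, and by faithful flatness this can be tested after
completion. Thus \emph{the cotangent sheaf has no invertible summand at the
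singularity if and only if the partial derivatives are irredundant}.
Descent does not rule this out, but it has the following consequence.

\begin{proposition}
\label{syzygy}
Suppose that $A$ descends and that the partial derivatives are irredundant.
Then every relation has its coefficients in $I$.
\end{proposition}

\proof
By Lemmas \ref{free} and \ref{supply}, the module $J/IJ$ is free over $A/I$.
Its rank is $\dim_F J/\m J=3$, so the generators $f_x,f_y,f_z$ form a basis.
\qed

\medskip
Irredundancy is easy to recognize when two of the derivatives share a factor.

\begin{lemma}
\label{factor}
Suppose that the partial derivatives are $g,ha,hb$, in some order, with
$g,h\in\m$.
\begin{enumerate}
\item If $a\notin(g,b)$ and $b\notin(g,a)$ in $A$, they are irredundant.
\item If $g\in\m^2$, and $a,b\in\m$ are independent in $\m/\m^2$, they are
irredundant. If moreover $A$ descends, then $I=(a,b)$.
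\end{enumerate}
\end{lemma}

\proof
The ideal $J\subset(g,h)$ is $\m$-primary and $A$ is Cohen--Macaulay of
dimension two. So $g\notin(h)$, and $h$ is a nonzerodivisor modulo $g$.
Hence $g\notin(ha,hb)$, and $ha\in(g,hb)$ would imply $a\in(g,b)$. By
symmetry, this proves (i).

The hypotheses of (ii) imply those of (i). If $A$ descends, the relation
$b\cdot ha-a\cdot hb=0$ gives $a,b\in I$, and (\ref{two}) applies.
\qed

\medskip
\noindent\emph{Proof of Theorem A.}
Put $s=y^p-t$, and let $Y$ be the affine surface over $\FF_p(t)$ defined by
$$
G=s+z^p+x^py+sxz.
$$
The partial derivatives are $sz$, $x^p$ and $sx$. Their only common zero on
$Y$ is $\M=(x,s,z)$, so $Y$ is smooth elsewhere. Since $G\equiv s$ modulo
$\M^2$, the scheme $Y$ is regular. Its base change $X$ is a hypersurface with
a single singular point, hence normal. At this point, Lemma
\ref{factor}(ii) applies with $g=x^p$, $h=s$, $a=z$ and $b=x$. So the partial
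derivatives are irredundant, and there is no invertible summand.
\qed

\begin{remark}
The gap in the proof of \cite{Schroeer}, Theorem 5.3, is the following. Given
a closed subscheme $Y'\subset Y$ and a map $\shF\to\shG$ to a sheaf on $Y'$,
that proof uses a compatible map from the bidual of $\shF$ on $Y$ to the
bidual of $\shG$ on $Y'$. Such a map need not exist. Let $Y'$ be a closed
point on a regular surface, $\shF$ its ideal, and $\shG=\shF/\shF^2$. The
biduals are $\O_Y$ and $\shG$, and every map $\O_Y\to\shG$ vanishes on $\shF$.
\end{remark}

\section{Rational double points}
\label{rdp}

We now prove Theorem B, using two published results. First, by Lipman
(\cite{Lipman}, Proposition 17.1 and \S24), the class group of a henselian
rational double point of type $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ has order
$n+1$, $4$, $3$, $2$, $1$, respectively.

Second, Artin \cite{Artin} lists the formal isomorphism classes with their
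equations. Type $A_n$ is $z^{n+1}-xy$. The $E$-types that we need are
$$
E_6^0:\ z^2+x^3+y^4\ \ (p=3),\qquad E_7^0:\ z^2+x^3+xy^3\ \ (p=2),
$$
$$
E_8^0:\ z^2+x^3+y^5\ \ (p=2,3,5),
$$
and those in Tables 1 and 2. Together, these are all forms of $E_6$ for
$p=3$, of $E_7$ for $p=2$, and of $E_8$ for every $p$.

$$
\begin{array}{l|l|l|l|r}
p&&f&(f,f_x,f_y,f_z)&\tau\\
\hline&&&&\\[-2ex]
3&E_6^1&z^2+x^3+y^4+x^2y^2&(z,\ x^3,\ xy^2,\ y^3-x^2y)&7\\
3&E_8^1&z^2+x^3+y^5+x^2y^3&(z,\ x^3,\ xy^3,\ y^4)&10\\
3&E_8^2&z^2+x^3+y^5+x^2y^2&(z,\ x^3,\ xy^2,\ y^4+x^2y)&8\\
5&E_8^1&z^2+x^3+y^5+xy^4&(z,\ 3x^2+y^4,\ xy^3,\ y^5)&8\\
\geq7&E_8&z^2+x^3+y^5&(z,\ x^2,\ y^4)&8
\end{array}
$$
\centerline{Table 1: Tjurina numbers in odd characteristic.}

$$
\begin{array}{l|l|l|l|l}
&f&f_x&f_y&f_z\\
\hline&&&&\\[-2ex]
E_7^1&z^2+x^3+xy^3+x^2yz&x^2+y^3&x(y^2+xz)&x^2y\\
E_7^2&z^2+x^3+xy^3+y^3z&x^2+y^3&y^2(x+z)&y^3\\
E_7^3&z^2+x^3+xy^3+xyz&x^2+y^3+yz&x(y^2+z)&xy\\
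\hline&&&&\\[-2ex]
E_8^1&z^2+x^3+y^5+xy^3z&x^2+y^3z&y^4+xy^2z&xy^3\\
E_8^2&z^2+x^3+y^5+xy^2z&x^2+y^2z&y^4&xy^2\\
E_8^3&z^2+x^3+y^5+y^3z&x^2&y^2(y^2+z)&y^3\\
E_8^4&z^2+x^3+y^5+xyz&x^2+yz&y^4+xz&xy
\end{array}
$$
\centerline{Table 2: Partial derivatives in characteristic two.}

\medskip
For $p=2$ and $m\geq2$, the $D$-types are
$$
D_{2m}^0:\ z^2+x^2y+xy^m,\qquad D_{2m+1}^0:\ z^2+x^2y+y^mz,
$$
and $D_n^r$ with $1\leq r\leq m-1$, obtained by adding $xy^{m-r}z$. For
$r\geq 1$, substitute $z\mapsto z+y^r$ if $n$ is even, and $x\mapsto x+y^r$
if $n$ is odd. Both equations become
\begin{equation}
\label{D}
f=z^2+x^2y+y^l+xy^kz,\qquad k=m-r\geq1,\quad l=n-2k\in\{2r,2r+1\}.
\end{equation}
The condition in Theorem B(iv) says exactly that \emph{$l$ is a power of two
dividing $k$}. The partial derivatives of (\ref{D}) are
\begin{equation}
\label{Dpartials}
f_x=y^kz,\qquad f_y=x^2+ly^{l-1}+kxy^{k-1}z\in\m^2,\qquad f_z=y^kx.
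\end{equation}

\begin{theorem}
\label{necessary}
A rational double point that descends is on the list of Theorem B.
\end{theorem}

\proof
By Proposition \ref{ptorsion}, type $A_n$ requires $n+1$ to be a power of
$p$, types $D_n$ and $E_7$ require $p=2$, and type $E_6$ requires $p=3$. The
entries of Table 1 do not descend, because $p\nmid\tau$. This settles odd
characteristic. Let $p=2$. It remains to treat $D_n^r$ with $r\geq1$, and
the last five rows of Table 2. Recall that the colength $q$ of $I$ must be a
power of two.

\smallskip
\emph{Type $D_n^r$.}
By (\ref{Dpartials}) and Lemma \ref{factor}(ii), the partial derivatives are
irredundant and $I=(x,z)$. So $A/I=F[y]/(y^l)$, and $l=q$ is a power of two.
Write $k=jl+i$ with $0\leq i<l$. In $T=A/J$ we have
$$
y^kx=y^kz=0,\qquad x^2=kxy^{k-1}z,\qquad\text{hence}\qquad
x^2y=0,\qquad z^2=y^l.
$$
We claim that $I^{2j+1}T=y^{jl}IT$. This is trivial for $j=0$. For $j\geq1$
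we have $k\geq2$, so $x^3=kx^2y^{k-1}z=0$ and $x^2z=kxy^{k-1+l}=0$ in $T$.
Thus $I^{2j+1}T$ is generated by $z^{2j}x$ and $z^{2j+1}$, and the claim
follows.

So $y^i$ annihilates $I^{2j+1}T=(I^{2j+1}+J)/J$. As $y^i\notin I$, this
module is zero by Lemma \ref{free}(ii). In particular $y^{jl}z\in J$. If
$i>0$, then $f_x=y^i\cdot y^{jl}z\in\m J$, contradicting irredundancy. Hence
$l$ divides $k$.

\smallskip
\emph{Types $E_7^3$ and $E_8^3$.}
Lemma \ref{factor}(ii) applies with $a=y^2+z$ and $b=y$. So $I=(y,z)$ and
$q=3$, a contradiction.

\smallskip
\emph{Type $E_8^2$.}
We have $x\notin(f_x,y^2)\subset\m^2$. Also $y^2\notin(f_x,x)$, since
$(f_x,x)\subset(x,z)$ and $A/(x,z)=F[y]/(y^5)$. By Lemma \ref{factor}(i) with
$h=y^2$, the derivatives are irredundant. Now
$$
y^2f_x+zf_y+xf_z=0,
$$
so Proposition \ref{syzygy} and (\ref{two}) give $I=(x,z)$. Then $q=5$, a
contradiction.

\smallskip
\emph{Type $E_8^4$.}
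The initial forms of $f,f_x,f_y,f_z$ are the linearly independent quadrics
$z^2$, $x^2+yz$, $xz$, $xy$. So the derivatives are irredundant. The identity
$$
(z+xy)f_x+(x+y^2)f_y+(y^3+yz)f_z=yf
$$
gives $I=(z+xy,x+y^2)$. Then $A/I=F[[y]]/(y^5+y^6)$ and $q=5$, a
contradiction.

\smallskip
\emph{Type $E_8^1$.}
Here $f=z^2+xf_x+yf_y+zf_z$. So $T=A/J$ is the quotient by $xy^3$ of the
complete intersection
$$
C=F[[x,y,z]]/(z^2,\ x^2+y^3z,\ y^4+xy^2z).
$$
The ring $C$ is free over $F[z]/(z^2)$, with basis $x^iy^j$ for $i\leq1$ and
$j\leq3$. In $C$ we have $y^4z=0$, so $x\cdot xy^3=y^6z=0$ and
$y\cdot xy^3=x^2y^2z=0$. Thus $xy^3$ and $xy^3z$ span the ideal $xy^3C$. It
follows that $\tau=14$, so $q=2$, and that $y^4=xy^2z$ is nonzero in $T$.
This element is killed by $x,y,z$, while $x^4=z^4=0$ in $T$. Therefore
$(\m^{[4]}+J)/J$ has length one. But this length is even, by Lemmas
\ref{supply} and \ref{free}(iii).
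\qed

\medskip
We turn to the converse. In each case we give a polynomial $G$ satisfying
(\ref{recipe}), and a change of coordinates over $F$. By Hensel's Lemma,
units of $F[[x,y,z]]$ have roots of every order prime to $p$.

\begin{theorem}
\label{sufficient}
Every rational double point on the list of Theorem B descends.
\end{theorem}

\proof
The first two constructions are taken from \cite{Schroeer}, Proposition 1.3
and Theorem 6.3.

\smallskip
\emph{Cases {\rm (i)--(iii)}, except $D_{2m+1}^0$.}
The equation has the form $f=v^{p^e}+g$, where $g$ involves only the other
two variables and has order at least two. Take $G=f-t=s+g$. The translation
$v\mapsto v+t^{1/p^e}$ turns $G$ into $f$.

\smallskip
From now on $p=2$.

\smallskip
\emph{Type $D_{2m+1}^0$.}
Take $s=z^2+t$ and $G=f+t$. Put $a_i=0$ for $i<0$ and $a_0=t^{1/2}$, and
define $a_i=a_{2i-m}^{1/2}$ recursively for $0<i<m$. Let
$\alpha=\sum_{i<m}a_iy^i$. Then $\alpha^2+y^m\alpha+t$ contains only odd
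powers of $y$, and no linear term. So it equals $y\beta^2$ for some
$\beta\in yF[y]$. The substitution $x\mapsto x+\beta$, $z\mapsto z+\alpha$
turns $G$ into $f$.

\smallskip
\emph{Type $D_{2m}^r$, where $l=2r$ is a power of two dividing $k$.}
Take $s=y^l+t$ and
$$
G=s+z^2+x^2y+xzs^{k/l}.
$$
Let $c^l=t$ and $d^2=c$. The substitution $y\mapsto y+c$, $z\mapsto z+dx$
turns $G$ into
$$
G'=z^2+\epsilon x^2y+y^l+xy^kz,\qquad\epsilon=1+dy^{k-1}.
$$
Since $k\geq2$, the factor $\epsilon$ is a unit. Choose a unit $\eta$ with
$\eta^{1-2k}=\epsilon$. Then the polynomial (\ref{D}) satisfies
$f(\eta^{r-k}x,\eta y,\eta^rz)=\eta^{2r}G'$, so $G'$ and $f$ define the same
singularity.

\smallskip
\emph{Type $E_7^1$.}
Take $s=z^2+t$ and
$$
G=s+(x^2+ty^2)(x+yz)+xy^3.
$$
Let $c^2=t$ and $d^2=c$. The substitution $x\mapsto x+cy$,
$z\mapsto z+c+dy^2$ turns $G$ into
$$
G'=z^2+x^3+\epsilon xy^3+x^2yz,\qquad\epsilon=1+dx.
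$$
If $\eta^{-7}=\epsilon$, then $f(\eta^2x,\eta^{-1}y,\eta^3z)=\eta^6G'$.

\smallskip
\emph{Type $E_7^2$.}
Take $s=x^2+t$ and
$$
G=xs+z^2+y^3z.
$$
Condition (\ref{recipe}) holds because $x\notin\M$. With $c^2=t$ and $d^2=c$,
the substitution $x\mapsto c(x+1)$, $y\mapsto dy$, $z\mapsto d^3(z+x)$ turns
$G$ into $c^3f$.
\qed

\medskip
\noindent\emph{Proof of Theorem B.}
By Theorems \ref{necessary} and \ref{sufficient}, only the statement on
summands remains. In cases (i)--(iii) one partial derivative of $f$ is zero,
so there is an invertible summand. In case (iv) the derivatives are
irredundant. For $D_{2m}^r$ and $E_7^2$ this is Lemma \ref{factor}(ii). For
$E_7^1$, use Lemma \ref{factor}(i) with $g=f_x$, $h=x$, $a=y^2+xz$ and
$b=xy$. Its hypothesis holds because the initial forms $z^2$, $x^2$,
$y^2+xz$, $xy$ of $f,g,a,b$ are linearly independent.
\qed

\end{document}
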